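# On spaces of equivariant maps and Weil restriction along stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drinfeld proved that the $\mathbb G_m$-equivariant maps from a degenerating family of hyperbolas to an algebraic space of finite type form an algebraic space of finite type. We determine all groups and all families for which the functor of equivariant maps is algebraic for every such target. More generally, let $f$ be a morphism of finite type from an algebraic stack to an excellent scheme. We show that Weil restriction along $f$ preserves algebraic spaces if and only if $f$ is flat and satisfies a connectedness condition over discrete valuation rings. We also give a condition ensuring that the result has finite type. Stabilizers are arbitrary, and targets need not be separated.

## Introduction

### 0.1. The goal of this article

Let $Z$ be an algebraic space of finite type over a field, with a $\mathbb G_m$-action. Drinfeld [Dr, Theorem 2.2.2] showed that the equivariant maps to $Z$ from the hyperbolas $\tau_1\tau_2=t$ are parametrized by an algebraic space $\widetilde Z$ of finite type over $\mathbb A^1$. He also showed [Dr, Theorem 1.4.2] that the attractor $Z^+$, which parametrizes equivariant maps $\mathbb A^1\to Z$, is an algebraic space of finite type, affine over the fixed points.

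Now let $S$ be an excellent scheme and $G$ a flat separated group scheme of finite type over $S$. Let $\mathbb X$ and $Z$ be algebraic spaces of finite type over $S$ with $G$-actions. Consider the functor
$$\mathbf{Maps}^G(\mathbb X,Z):\quad T\mapsto\{G\text{-equivariant }S\text{-morphisms }\mathbb X\times_ST\to Z\}.$$
We find the exact range of pairs $(G,\mathbb X)$ for which this functor is always an algebraic space.

### 0.2. The results

**0.2.1. Representability.** By Theorem 1.2.1, *the functor $\mathbf{Maps}^G(\mathbb X,Z)$ is an algebraic space for every $Z$ if and only if $\mathbb X$ is flat over $S$ and the stack $\mathbb X/G$ has connected limits.* The last condition means that for each complete discrete valuation ring $A$ over $S$, each irreducible stack finite over $(\mathbb X/G)_A$ has a non-empty connected special fiber. The theorem holds for all stacks of finite type, not only for quotients.

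**0.2.2. Finite type.** By Theorem 1.2.3, this space has finite type if each geometric fiber of $\mathbb X$ has a dense orbit or only finitely many closed orbits.

**0.2.3. Applications.** We get an algebraic space of finite type in each of the following cases, in any characteristic.

- $G$ is reductive, and $\mathbb X$ is flat and affine over $S$ with $\mathbb X/\!\!/G=S$. This contains $\widetilde Z$.
- $\mathbb X$ is any geometrically integral affine monoid with zero over a field, and $G$ is its unit group. Here the space is affine over $Z^G$.
- $G$ is any algebraic group over a field, with finitely many geometric orbits on $\mathbb X$.

### 0.3. Other proofs and earlier generalizations

Richarz [Ri] treated attractors over a general base, and Mayeux [Ma] treated diagonalizable monoids. Jelisiejew and Sienkiewicz treated linearly reductive monoids [JS1]. For targets which are schemes, they also treated monoids whose zero is the limit of a *central* cocharacter [JS2].

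The closest general results are the theorems on mapping stacks of Alper, Hall and Rydh [AHR1, AHR2] and of Halpern-Leistner and Preygel [HP]. There the source is assumed to be, respectively, a good moduli space morphism or formally proper. Both proofs combine Tannaka duality with an existence theorem for coherent sheaves on the source. Such existence theorems are delicate for reductive groups in positive characteristic [AHL], and $B\mathbb G_a$ is not formally proper [HP]. We do not need one.

Those theorems allow stacks as targets, which we do not consider. For algebraic spaces as targets, our criterion is necessary as well as sufficient. Our condition for finite type is only shown to be sufficient.

### 0.4. Organization of the paper

Section 1 states the theorems, proves necessity, and derives the applications. Section 2 contains two tools. Section 3, the main step, shows that formal sections are algebraic. Section 4 proves a uniform bound on sections of coherent sheaves. The theorems are proved in Sections 5 and 6. As in [Dr], we use Artin's method, so the proof is not constructive.

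### 0.5. Conventions and recollections

**0.5.1. Stacks.** Algebraic spaces and stacks are as in [LM], so their diagonals are quasi-compact and separated. Excellent schemes are Noetherian, and finite morphisms are representable. "DVR" means discrete valuation ring.

A *chart* of a stack $X$ is a smooth morphism $V\to X$ with $V$ an affine scheme. An *atlas* is a surjective chart. An *$X$-space* is a representable morphism $Z\to X$ of finite presentation. Given $T\to X$, we write $Z_T=Z\times_XT$, and $Z(T)$ for the set of sections of $Z_T\to T$.

**0.5.2. Equalizers.** The equalizer of two elements of $Z(T)$ is a finitely presented monomorphism to $T$. Suppose $T$ is a Noetherian scheme and the two sections agree on all infinitesimal neighborhoods of $t\in T$. Then the equalizer is étale over $t$, so they agree on an open neighborhood of $t$. This argument is taken from [Dr, §4.5].

**0.5.3. Bhatt's theorem** [Bh, Theorem 1.1]. If a ring $B$ is $\mathfrak a$-adically complete and $Z$ is a quasi-compact algebraic space, then $Z(B)=\varprojlim Z(B/\mathfrak a^n)$.

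**0.5.4. Excellence.** For excellent rings, normalizations are finite, and adic completion preserves reducedness and normality. Henselian excellent local rings have the approximation property (Artin, Popescu). See [EGA, IV, 7.8] and [St].

## 1. Morphisms with connected limits

In this section $S$ is Noetherian and $f:X\to S$ is a morphism of finite type from a stack.

### 1.1. The definition

**Definition 1.1.1.** The morphism $f$ *has connected limits* if, for every complete DVR $A$ over $S$ and every irreducible stack $C$ finite over $X_A$, the special fiber of $C$ is non-empty and connected.

This says that $X_A$ and its special fiber form a henselian pair in the sense of [HR]. Informally, every point over the fraction field has a limit, and its limits form a connected family.

**Lemma 1.1.2.** (i) *Having connected limits is preserved by Noetherian base change and by passing to a stack finite over $X$.*

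(ii) *A morphism with connected limits is universally closed.*

(iii) *Let $X'\to X$ be smooth, surjective and of finite type, with geometrically connected fibers. If $X'\to S$ has connected limits, so does $f$.*

*Proof.* Part (i) is clear.

For (ii), since $f$ is quasi-compact, it suffices to show that a closed subset $C\subset X_T$ has closed image when $T$ has finite type over $S$. The image is constructible. Every specialization in $T$ is realized by a complete DVR $A$. Applying the definition to the irreducible components of $C_A$ shows that the image is stable under specialization.

For (iii), the pullback to $X'_A$ of an irreducible $C$ is irreducible, and its special fiber maps onto that of $C$. ∎

### 1.2. Main results

For an $X$-space $Z$, the *Weil restriction* $f_*Z$ is the functor $T\mapsto Z(X_T)$ on $S$-schemes.

**Theorem 1.2.1.** *Let $S$ be excellent. The following are equivalent:*

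(i) *$f_*Z$ is an algebraic space for every $X$-space $Z$;*

(ii) *$f$ is flat and has connected limits.*

*In this case $f_*Z$ is locally of finite type over $S$.*

**Definition 1.2.2.** A stack of finite type over an algebraically closed field $\kappa$ is *anchored* if each irreducible component $X'$ has a $\kappa$-point $x$ such that the $\kappa$-points of $X'$ whose closure contains $x$ are dense in $X'$.

This holds if each component has a dense $\kappa$-point. It also holds if there are finitely many closed points, because the closure of every point contains one of them.

**Theorem 1.2.3.** *Let $S$ be excellent. Suppose that $f$ is flat, has connected limits, and has anchored geometric fibers. Then $f_*Z$ is of finite type over $S$ for every $X$-space $Z$.*

**Remark 1.2.4.** Let $X=\mathbb X/G$ as in 0.1. Then $\mathbf{Maps}^G(\mathbb X,Z)=f_*((\mathbb X\times_SZ)/G)$. Conversely, every $X$-space has the form $Z/G$ for an equivariant morphism $Z\to\mathbb X$. Its Weil restriction is the fiber of $\mathbf{Maps}^G(\mathbb X,Z)\to\mathbf{Maps}^G(\mathbb X,\mathbb X)$ over the identity. So the two theorems give 0.2.1 and 0.2.2.

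**1.2.5. Proof of (i)⇒(ii) in Theorem 1.2.1.** Let $T$ be of finite type over $S$. An $X_T$-space $Z$ is also an $X$-space, and
$$(f_T)_*Z=f_*Z\times_{f_*(X_T)}T.$$
So $f_T$ satisfies (i). In particular we may assume $S=\operatorname{Spec}\Lambda$.

Let $M'\subset M$ be finite $\Lambda$-modules. Put $\mathcal K=\ker(f^*M'\to f^*M)$ and $F=f_*(\operatorname{Spec}\operatorname{Sym}\mathcal K)$. The lifts of the zero section to the trivial square-zero extension $\Lambda\oplus M$ form the set
$$\operatorname{Hom}(\mathcal K,f^*M)=\operatorname{Hom}(0^*\Omega_{F/S},M).$$
This is left exact in $M$. Hence the inclusion $\mathcal K\to f^*M'$ is zero, and $f$ is flat.

Now let $A$ and $C$ be as in Definition 1.1.1. After a base change of finite type, $C$ is the pullback of a finite morphism $p:C'\to X$. The constructible sheaf $p_*\{0,1\}$ commutes with base change and is represented by an étale $X$-space $Z$. The algebraic space $f_*Z$ is étale over $S$, so it has the same points over $A$ as over the residue field of $A$. Thus $C$ and its special fiber have the same open and closed subsets. There are exactly two, so the special fiber is non-empty and connected. ∎

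### 1.3. Applications

**Corollary 1.3.1.** *Let $S$ be excellent and $f$ a flat adequate moduli space morphism of finite type. Then $f_*Z$ is an algebraic space of finite type for every $X$-space $Z$.*

By [Al, §9], this covers $\mathbb X/G$ for $G$ reductive and $\mathbb X$ flat and affine over $S$ with $\mathbb X/\!\!/G=S$.

*Proof.* Adequate moduli space morphisms are surjective, universally closed, and keep disjoint closed sets disjoint [Al, Theorem 5.3.1].

Let $A$ be a complete DVR or a field over $S$, and let $C$ be irreducible and finite over $X_A$. Then $C$ is adequately affine over $A$, so its adequate moduli space is $\operatorname{Spec}B$ with $B=\Gamma(C,\mathcal O)$. This affine scheme is irreducible and universally closed over $A$. So $B$ is integral over the henselian ring $A$, and is therefore local. Hence $C$ has a unique closed point, which lies in the special fiber.

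Thus $f$ has connected limits, and its geometric fibers have finitely many closed points. Apply the two theorems. ∎

**Example 1.3.2.** Take $\det:\operatorname{Mat}_n\to\mathbb A^1$, with $SL_n$ acting by left multiplication. For any $SL_n$-space $Z$ of finite type we get a space of finite type over $\mathbb A^1$ whose fiber at $1$ is $Z$. Taking $n=2$ and only diagonal matrices, in the source and in the group, gives Drinfeld's $\widetilde Z$.

**Corollary 1.3.3.** *Let $M$ be a geometrically integral affine algebraic monoid with zero over a field $k$, with unit group $G$. For every $G$-space $Z$ of finite type, $N=\mathbf{Maps}^G(M,Z)$ is an algebraic space of finite type. Evaluation at $0$ is an affine morphism $N\to Z^G$.*

*Proof.* We may replace $k$ by a finite extension. Every idempotent of $M$, in particular $0$, lies in the closure of a maximal torus [Pu, Chapter 6]. That closure is an affine toric variety with fixed point $0$. So there is a homomorphism of monoids $\lambda:\mathbb A^1\to M$ with $\lambda(0)=0$.

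The functions on $M$ invariant under $\lambda(\mathbb G_m)$ are constant. By the preceding proof, $M/\mathbb G_m$ has connected limits. By Lemma 1.1.2(iii), so does $M/G$. It has a dense point, so $N$ is an algebraic space of finite type.

The monoid $\mathbb A^1$ acts on $N$ by $(t\varphi)(m)=\varphi(m\lambda(t))$. For any $\mathbb A^1$-action on a space of finite type, $0$ acts by an affine morphism [Dr, Theorem 1.4.2(ii) and Lemma 1.4.17]. Here this morphism is $N\to Z^G\hookrightarrow N$, where the second arrow is the inclusion of the constant maps. So $N\to Z^G$ is affine. ∎

For example, the monoid of matrices $\begin{pmatrix}a^2&b\\0&a\end{pmatrix}$ has a unit group with trivial center, so it is not covered by [JS2].

**Corollary 1.3.4.** *Let $G$ be an algebraic group over $k$ with finitely many orbits on $\mathbb X_{\bar k}$. Then $\mathbf{Maps}^G(\mathbb X,Z)$ is an algebraic space of finite type for every $G$-space $Z$ of finite type.*

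*Proof.* The geometric fibers of $X=\mathbb X/G$ are anchored. Let $C$ be as in Definition 1.1.1. We may assume that it dominates $\operatorname{Spec}A$. We may also replace $K=\operatorname{Frac}A$ by a finite extension, and $C$ by a component of its base change which surjects onto it.

So we may assume that $A$ contains a finite extension $k'$ of $k$, and that $C$ has a dense $K$-point $c$ lying over some $x\in X(k')$. Enlarge $k'$ so that the reduced neutral component $\Gamma$ of $\operatorname{Aut}(x)$ is a smooth group, and the normalization $N$ of the closure of $x$ in $B\Gamma$ is geometrically normal.

The fiber of $C$ over $x_K$ is finite, so $\Gamma_K$ fixes $c$. This gives $B\Gamma_K\to C$, which extends by normality to a finite surjection $N\otimes_{k'}A\to C$. The special fiber of the source is irreducible, hence so is that of $C$. ∎

### 1.4. Counterexamples

**Example 1.4.1.** Universal closedness does not suffice, even for $\mathbb G_m$ over a field. Let $\mathbb X=\mathbb P^2-\{(0:1:0)\}$, with the action $(\lambda x:y:\lambda^{-1}z)$. The open sets $x\ne0$ and $z\ne0$ cover $\mathbb X$, and each has a point as its good quotient. So $\mathbb X/\mathbb G_m$ is universally closed.

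However, the irreducible conic $xz=\pi y^2$ over $k[[\pi]]$ has disconnected special fiber in $\mathbb X$. Hence $\mathbf{Maps}^{\mathbb G_m}(\mathbb X,Z)$ fails to be algebraic for some $Z$.

**Example 1.4.2.** The zero is needed in Corollary 1.3.3. Give $\mathbb A^2$ the product $(a,b)(a',b')=(aa',a'b+b')$. Left multiplication fixes the line $a=0$ pointwise. So $\{a=0,\ \pi b=1\}$ is a stable closed subset over $k[[\pi]]$ with empty special fiber.

**Example 1.4.3.** Some condition on the fibers is needed in Theorem 1.2.3, since $\mathbf{Maps}(\mathbb P^1,\mathbb P^1)$ is not of finite type.

## 2. Two tools

### 2.1. A substitute for Chow's lemma

Let $R$ be an excellent ring and $X$ a universally closed stack of finite type over $R$. Let $x:\operatorname{Spec}L\to X$ be a point, with $L$ finitely generated as a field over the image of $R$. A *model* of $x$ is a factorization $\operatorname{Spec}L\to V\to X$, where $V$ is an integral affine $R$-scheme of finite type and the first arrow is dominant.

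**Lemma 2.1.1.** *Let $V_1,\dots,V_m$ be models of $x$. After a finite extension of $L$, there exist*

- *a normal integral projective $R$-scheme $Y$ with function field $L$,*
- *a covering of $Y$ by non-empty open sets $U_1,\dots,U_r$, with $r\ge m$,*
- *morphisms $g_j:U_j\to X$ extending $x$,*

*such that for $j\le m$ the morphism $g_j$ factors through a proper surjection $U_j\to V_j$.*

*Proof.* Let $O$ be a valuation ring of $\bar L$ containing the image of $R$. Choose an atlas $Q\to X$, a closed embedding $Q\subset\mathbb A^n_R$, and an affine étale cover $T$ of $Q\times_X\operatorname{Spec}\bar L$.

By the valuative criterion [LM, 7.3], there is an algebraically closed valued extension $(L',O')$ of $(\bar L,O)$ such that $x$ extends over $O'$. This extension lifts to $Q$ because $O'$ is strictly henselian. So $T$ has an $L'$-point whose image in $Q$ has coordinates in $O'$.

It follows that $T$ has an $\bar L$-point whose image has coordinates in $O$. This is clear if $O=\bar L$. Otherwise it follows from the model completeness of algebraically closed non-trivially valued fields [Ro]. The subalgebra of $O$ generated by these coordinates defines a model of $x$ over a finite extension of $L$.

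The Riemann–Zariski space of all such $O$ is quasi-compact. So, after a finite extension of $L$, there are models $V_{m+1},\dots,V_r$ such that each $O$ contains the coordinate ring of one of them. Choose a normal projective $Y$ with function field $L$ which maps to projective closures of all the $V_j$. Let $U_j$ be the preimage of $V_j$. Every point of $Y$ is the center of some $O$, so the $U_j$ cover $Y$. ∎

The $g_j$ are identified with one another at the generic point, but in general not on the whole overlaps.

### 2.2. Infinitesimal extension of sections

Let $X$ be quasi-compact, let $X'\subset X$ be defined by an ideal $\mathcal I$ with $\mathcal I^2=0$, and let $s\in Z(X')$. There is an atlas $V$ of $X$ such that the restriction of $s$ to $V\times_XX'$ lifts to an affine scheme étale over $Z_V$. Present this scheme in $\mathbb A^n_V$ by a finite system of equations $\varphi=0$, and lift the coordinates of $s$ to $a\in\mathcal O(V)^n$. The extensions of $s$ to $V$ correspond to the solutions of the linear system
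$$D\varphi(a)\,h=-\varphi(a),\qquad h\in\mathcal I(V)^n.\tag{2.1}$$
The same description holds over affine schemes flat over $V$.

Suppose $X$ is Noetherian and (2.1) is solvable. Then the extensions of $s$ form a torsor under the coherent sheaf $\mathcal Hom(s^*\Omega_{Z/X},\mathcal I)$.

Consider more generally a torsor under a coherent sheaf $H$ which is an $\mathcal O_D$-module, for a closed substack $D\subset X$. Its Čech cocycle defines an extension of $\mathcal O_D$-modules
$$0\to H\to E\to\mathcal O_D\to0.\tag{2.2}$$
Over anything flat over $X$, sections of the torsor are the sections of $E$ lifting $1$.

**Remark 2.2.1.** A non-zero coherent sheaf on a Noetherian stack has a non-zero coherent subsheaf which is a torsion-free module on an integral closed substack. Indeed, take a non-zero subsheaf with maximal annihilator.

## 3. Algebraization of formal sections

### 3.1. Statement and plan

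Let $(R,\mathfrak m)$ be a complete Noetherian local ring. In this section a subscript $n$ denotes reduction modulo $\mathfrak m^{n+1}$.

**Theorem 3.1.1.** *If $X\to\operatorname{Spec}R$ has connected limits, then $Z(X)\to\varprojlim Z(X_n)$ is bijective for every $X$-space $Z$.*

Flatness is not assumed. By Lemma 1.1.2(ii),
$$\text{the only open substack of }X\text{ containing }X_0\text{ is }X.\tag{3.1}$$
Together with 0.5.2, this gives injectivity.

Fix a formal section $\sigma=(\sigma_n)$. Let $B$ be an $\mathfrak m$-adically complete $R$-algebra and $a:\operatorname{Spec}B\to X$ an $R$-morphism. By 0.5.3, $\sigma$ determines a section $\sigma(a)\in Z(\operatorname{Spec}B)$. It is functorial in $B$ and compatible with isomorphisms of $a$.

For an affine $V$ of finite type over $X$, let $\widehat V$ be the spectrum of the $\mathfrak m$-adic completion of $\mathcal O(V)$. We obtain $\sigma_V\in Z(\widehat V)$. All closed points of $\widehat V$ lie in $V_0$.

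We first show that the generic value of $\sigma$ on an arc depends only on the generic point of the arc. This lets us glue the pullbacks of $\sigma$ on the scheme $Y$ of Lemma 2.1.1. We then treat, in turn, étale $Z$, reduced $X$, and general $X$.

### 3.2. Independence of the limit

**Lemma 3.2.1.** *Let $R\to A$ be a local homomorphism to a complete DVR with fraction field $K$, and let $a,b\in X(A)$. Then every isomorphism $a_K\simeq b_K$ takes $\sigma(a)_K$ to $\sigma(b)_K$.*

*Proof.* **Step 1.** By base change we may assume $R=A$. The stack $B\operatorname{Aut}(a_K)$ is locally closed in $X$. Let $\Gamma$ be the neutral component of $\operatorname{Aut}(a_K)$, with its possibly non-reduced structure. Let $C$ be the normalization of the closure of $B\operatorname{Aut}(a_K)$ in the finite étale cover $B\Gamma$.

Use the given isomorphism to lift both $a_K$ and $b_K$ to the base point of $B\Gamma$. Since $C\to X$ is finite, these lifts extend over $A$. So we may replace $X$ by $C$. Now $X$ is normal and irreducible, with dense open substack $B\Gamma$. By hypothesis $X_0$ is connected.

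**Step 2.** We claim that $\Gamma$ fixes $z=\sigma(a)_K$. Over the group algebraic space $\operatorname{Aut}(a)\to\operatorname{Spec}A$, compare $\sigma(a)$ with its transform by the universal automorphism. They agree modulo every power of $\mathfrak m$, because $\sigma_n$ is a section over the stack $X_n$. By 0.5.2 they agree on an open neighborhood of the special fiber.

This neighborhood contains the unit section. So the stabilizer of $z$ contains a neighborhood of $1$ in the connected group $\Gamma$, and therefore equals $\Gamma$.

Thus $z$ defines a section $B\Gamma\to Z_{B\Gamma}$. It is a closed embedding, since a rational point of an algebraic space of finite type is closed. Let $W\subset Z$ be the closure of its image. Then $W\to X$ is an isomorphism over $B\Gamma$, and $\sigma(a)$ factors through $W$. It suffices to show that $\sigma(b)$ does too.

**Step 3.** Let $V$ be an atlas. We show that $\sigma_V$ maps some irreducible component of $\widehat V$ into $W$.

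Let $T$ be an affine étale cover of $V\times_{X,a}\operatorname{Spec}A$. It is flat over $A$ and $T_0\neq\emptyset$, so $\widehat T_K\ne\emptyset$. The morphism $T_K\to V_K$ is flat, because $\operatorname{Spec}K\to B\Gamma$ is.

The closed points of $\widehat T_K$ and $\widehat V_K$ have residue fields finite over $K$. Their completed local rings agree with those of their images in $T_K$ and $V_K$. Hence $\widehat T_K\to\widehat V_K$ is flat, and its image contains a generic point of $\widehat V$. The pullback of $\sigma_V$ to $\widehat T$ equals that of $\sigma(a)$, so this generic point maps into $W$.

**Step 4.** For any chart $V$, the scheme $\widehat V$ is normal, so its irreducible components are disjoint. Call $v\in V_0$ *good* if the component containing $v$ maps into $W$. By flatness, this holds exactly when $\operatorname{Spec}\widehat{\mathcal O}_{V,v}$ maps into $W$.

Smooth morphisms induce faithfully flat maps of completed local rings. So goodness depends only on the image of $v$ in $X_0$. The good points form an open and closed subset of $X_0$, which is non-empty by Step 3. Hence all points are good.

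Since $\widehat V$ is reduced, $\sigma_V$ factors through $W$. Therefore every $\sigma_n$ does, and so does $\sigma(b)$. ∎

### 3.3. Gluing on a projective scheme

Let $x,L,Y,U_j,g_j$ be as in Lemma 2.1.1, and let $Z_x$ be the fiber of $Z$ over $x$. For $y\in Y_0$, the ring $\widehat{\mathcal O}_{Y,y}$ is a normal domain. Let $L_y$ be its fraction field. If $y\in U_j$, evaluating $\sigma$ on $g_j:\operatorname{Spec}\widehat{\mathcal O}_{Y,y}\to X$ gives a point $z_{y,j}\in Z_x(L_y)$.

**Proposition 3.3.1.** *All the points $z_{y,j}$ come from a single point $z\in Z_x(L)$.*

*Proof.* Choose an injective local homomorphism from $\widehat{\mathcal O}_{Y,y}$ to a complete DVR. Lemma 3.2.1 shows that $z_{y,j}$ does not depend on $j$. Call it $z_y$.

Let $U\subset U_j$ be an affine open set with $U_0$ non-empty and connected. Then $\mathcal O(\widehat U)$ is a normal domain. The points $z_y$ for $y\in U_0$ all come from the generic value of $\sigma_U$. By Zariski's connectedness theorem $Y_0$ is connected, so all $z_y$ have the same image $\zeta\in|Z_x|$. They are given by $L$-embeddings $\kappa(\zeta)\to L_y$.

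An element $\phi\in\kappa(\zeta)$ thus gives compatible elements of the fraction fields of the rings $\mathcal O(\widehat U)$. We show that they come from $L$, by the argument of Hironaka and Matsumura [HM].

The functions $g$ with $g\phi$ regular form a non-zero coherent ideal on the formal completion of $Y$. Multiplication by $\phi$ maps this ideal to the structure sheaf. By Grothendieck's existence theorem [EGA, III, 5.1.4], the ideal and the map come from $Y$. A map from a non-zero ideal of $\mathcal O_Y$ to $\mathcal O_Y$ is multiplication by an element of $L$. Hence $\kappa(\zeta)=L$. ∎

### 3.4. The case where $Z$ is étale over $X$

**Lemma 3.4.1.** *If $C$ is irreducible and finite over $X$, then $C_0$ is non-empty and connected.*

*Proof.* We may assume $C=X$. Non-emptiness follows from (3.1). Suppose $X_0=D_1\sqcup D_2$ with both parts open and non-empty. Then $X\sqcup X\to X$ has a formal section taking different values on the two parts.

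Choose reduced irreducible components $V_1,V_2$ of an atlas whose images meet $D_1,D_2$ respectively. Both dominate $X$, so they are models of a common point $x$. Apply Lemma 2.1.1. By Proposition 3.3.1, the formal section takes a single value on the special fibers of $U_1$ and $U_2$. These map onto the special fibers of $V_1$ and $V_2$, a contradiction. ∎

We now prove Theorem 3.1.1 for étale $Z$ by the usual dévissage (cf. [SGA4, IX 2.14 and XII 6.5]). Stratify $X$ by finitely many connected normal substacks $X_\alpha$ over which $Z$ is finite étale. Choose a connected finite étale cover of $X_\alpha$ on which $Z$ becomes constant, with fiber $\Phi_\alpha$. Let $p_\alpha:C_\alpha\to X$ be the normalization of the closure of $X_\alpha$ in this cover.

Since $Z_{C_\alpha}$ is normal, its generic projection to $\Phi_\alpha$ extends to all of it. This gives a morphism of étale $X$-spaces
$$Z\to Z':=\prod_\alpha p_{\alpha*}\Phi_\alpha .$$
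It is injective on geometric fibers, so it is an open embedding.

By Lemma 3.4.1, $\sigma_0$ extends to a section of $Z'$ over $X$. By (3.1), this section lands in $Z$. Since $Z$ is étale, it induces every $\sigma_n$. ∎

### 3.5. The case where $X$ is reduced

**Step 1.** Let $V_1$ be a reduced irreducible component of a chart. Apply Lemma 2.1.1 to its generic point, with $V_1$ as model. The point $z$ of Proposition 3.3.1 defines a closed point of the generic fiber of $Z_{V_1}\to V_1$. Let $W\subset Z_{V_1}$ be its closure. We claim that $\sigma_{V_1}$ maps $\widehat V_1$ into $W$.

The scheme $U'=U_1\times_{V_1}\widehat V_1$ is proper and surjective over $\widehat V_1$. Its closed points $y$ lie in the special fiber, and its completed local rings there are the $\widehat{\mathcal O}_{Y,y}$. By Proposition 3.3.1, their spectra map into $W$. So $U'$ maps into $W$, which proves the claim.

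**Step 2.** Fix a point of $X_0$. Choose a chart $V$, a point $v\in V$ above it, and an affine étale $Z'\to Z_V$ to which $\sigma_0(v)$ lifts. Let $O$ be the henselization of $\mathcal O_{V,v}$. Then $\sigma$ gives a homomorphism $\mathcal O(Z')\to\widehat O$. We claim that each element $u$ of its image lies in $O$.

Let $\mathfrak p$ be a minimal prime of $O$. The ring $\widehat O/\mathfrak p\widehat O$ is reduced. By Step 1, the value of $u$ at each of its generic points is algebraic over $O/\mathfrak p$. So $u\bmod\mathfrak p$ is a root of a non-zero polynomial over $O/\mathfrak p$. By the approximation property it is a limit of roots lying in $O/\mathfrak p$. There are finitely many such roots, so $u\bmod\mathfrak p$ lies in $O/\mathfrak p$.

The $O$-module $\widehat O/O$ is flat, and $O\to\prod_{\mathfrak p}O/\mathfrak p$ is injective. Hence the class of $u$ in $\widehat O/O$ is zero, as claimed.

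**Step 3.** By Step 2, there is a section of $Z$ on an étale neighborhood of $v$ which agrees with $\sigma$ over $\widehat O$. By 0.5.2, after shrinking the neighborhood it agrees with every $\sigma_n$. Taking finitely many such neighborhoods, we get an atlas $V$ and a section $s\in Z(V)$ inducing $\sigma_n$ on each $V_n$.

Put $Q=V\times_XV$. Let $Q^\circ\subset Q$ be the largest open subspace on which the two pullbacks of $s$ agree. It contains $Q_0$ by 0.5.2, and it is stable under inversion. It is stable under composition, because the composition morphism is smooth and equality of sections descends along smooth surjections.

Replace $V$ by the preimage of $Q^\circ$ under the unit, an open set containing $V_0$. Then $Q^\circ$ is an open subgroupoid. So $X'=V/Q^\circ$ is an étale $X$-space with $X'_n=X_n$ for all $n$, and $s$ descends to $X'$. By 3.4, $X'\to X$ has a section. Composing it with $s$ algebraizes $\sigma$. ∎

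### 3.6. The general case

We use Noetherian induction on closed substacks, and may assume $X$ is not reduced. By Remark 2.2.1, the nilradical contains a non-zero ideal $\mathcal I$ which is torsion-free on an integral closed substack $D$. In particular $\mathcal I^2=0$. By induction, $\sigma$ comes from a section $s$ over the substack defined by $\mathcal I$.

The system (2.1) has a solution over $\widehat V$, namely $\sigma_V$. The obstruction to solving it is an element of a finite $\mathcal O(V)$-module, and this element vanishes after completion. So it vanishes near $V_0$. By (3.1), we may change the atlas so that (2.1) is solvable.

The extensions of $s$ then form a torsor under a torsion-free $\mathcal O_D$-module. So the sheaf $E$ of (2.2) is torsion-free. The sections $\sigma_V$ define a formal section of $E$ lifting $1$.

We have $E\subset E^{\vee\vee}$, and sections of $E^{\vee\vee}$ are sections of the $D$-space $\operatorname{Spec}\operatorname{Sym}E^\vee$. By 3.5, our formal section comes from some $e\in H^0(D,E^{\vee\vee})$. The image of $e$ in $E^{\vee\vee}/E$ vanishes formally, hence vanishes by (3.1). For the same reason $e$ lifts $1$. So $e$ gives an extension of $s$ inducing $\sigma$. This proves Theorem 3.1.1. ∎

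## 4. Bounded families of sections

For our stacks $H^1$ can be infinite-dimensional, as it is for $B\mathbb G_a$ in characteristic $p$. A uniform statement about $H^0$ will replace finiteness of obstruction spaces. We express uniformity with ultraproducts, in the manner of van den Dries and Schmidt [DS].

### 4.1. The language

Let $(\kappa_i)_{i\in I}$ be fields, and fix an ultrafilter on $I$. "Almost all" refers to this ultrafilter. Put $\kappa_J=\prod_{i\in J}\kappa_i$. The colimit $\kappa$ of the $\kappa_J$ over the members $J$ of the ultrafilter is a field.

A finite diagram of finitely presented stacks, sheaves and sections over $\kappa$ descends to some $\kappa_J$. So it has *fibers* over the $\kappa_i$, well defined for almost all $i$. We denote them by a subscript $i$.

In fact the diagram descends to a finitely generated subring $\Lambda\subset\kappa$. Each non-zero element of $\Lambda$ is non-zero in almost all $\kappa_i$. So a constructible property holds over $\kappa$ if and only if it holds for almost all fibers. By [EGA, IV, §9], applied on charts, this covers:

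- exactness of sequences and equality of sections;
- flat, étale and invertible morphisms, and the formation of closures;
- geometric reducedness, normality, irreducibility and connectedness.

We use this freely.

**Definition 4.1.1.** A family of sections over the $\kappa_i$ is *bounded* if, for almost all $i$, its members are the fibers of one section over $\kappa$.

**Lemma 4.1.2.** (i) *Let $E$ be coherent on a projective $\kappa$-scheme. Every family of global sections of the $E_i$ is bounded.*

(ii) *Let $B\to B'$ be a map of $\kappa$-algebras of finite type. Let $M\to M'$ be a $B$-linear injection from a finite $B$-module to a finite $B'$-module. A family $m_i\in M_i$ with bounded image in the $M'_i$ is bounded.*

*Proof.* Descend to $\Lambda$ and localize it. In (i), $H^0$ becomes finite free and compatible with base change. In (ii), $M'/M$ becomes free over $\Lambda$ by generic freeness in the form [HoR, Lemma 8.1]. So $M\to M'$ has a $\Lambda$-linear retraction, and this preserves bounded families. ∎

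**Lemma 4.1.3.** *Let $S$ be affine, and suppose $f_*Z$ is an algebraic space. Suppose that for every family of geometric points $\operatorname{Spec}\kappa_i\to S$ and every ultrafilter, every family $s_i\in Z(X_{\kappa_i})$ is bounded. Then $f_*Z$ is quasi-compact.*

*Proof.* Suppose not. Let $I$ be the set of quasi-compact open subspaces of $f_*Z$, and choose a geometric point $s_i$ outside each $i\in I$. Take an ultrafilter containing all the sets $\{i:i\supset i_0\}$. Almost all $s_i$ come from one $\kappa_J$-point. Its image is quasi-compact, so it lies in some $i_0$. This is a contradiction. ∎

### 4.2. Sections of torsors

**Proposition 4.2.1.** *Let $X$ be universally closed and of finite type over $\kappa$. Let $P$ be a torsor under a coherent sheaf $H$. Then every family of global sections of the $P_i$ is bounded.*

*Proof.* **Step 1.** Suppose $X$ is integral and $P$ is a torsion-free sheaf $E$. Let $e_i$ be the given sections. It suffices to show that they are bounded on an atlas, since the descent condition can be checked on fibers. By Lemma 4.1.2(ii), it suffices to do so on a dense affine open subset of the atlas. So we need only treat an integral chart $V_1$ on which $E\simeq\mathcal O^d$.

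Apply Lemma 2.1.1 to $V_1$. Choose an effective Cartier divisor $\Delta\subset Y$ whose complement $Y^\circ$ is affine and lies in every $U_j$, and such that the generic identifications between the $g_j$ extend over $Y^\circ$. For large $N$, the trivializations of $g_j^*E$ on $Y^\circ$ extend to maps
$$g_j^*E\to\mathcal O(N\Delta)^d|_{U_j}.$$

For almost all $i$, the subscheme $\Delta_i$ is a Cartier divisor, and the images of the $g_j^*e_i$ agree on $Y_i^\circ$. So they glue to a section of $\mathcal O(N\Delta_i)^d$ on $Y_i$. These sections are bounded by Lemma 4.1.2(i). Since $\mathcal O(V_1)\to\mathcal O(Y^\circ)$ is injective, the $e_i$ are bounded on $V_1$ by Lemma 4.1.2(ii).

**Step 2.** If $H$ is torsion-free on an integral closed substack, apply Step 1 to the sheaf $E$ of (2.2).

**Step 3.** By Remark 2.2.1, any $H$ has a finite filtration with quotients as in Step 2. Let $H'$ be its first non-zero term. By induction on the length, the image of our family in $P/H'$ comes from a section over $\kappa$. The preimage of that section in $P$ is an $H'$-torsor, and Step 2 applies to it. ∎

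**Corollary 4.2.2.** *If $X$ is universally closed and of finite type over a field $k$, then $\dim H^0(X,E)<\infty$ for every coherent $E$.*

*Proof.* Take $I=\mathbb N$, all $\kappa_i=k$, and a non-principal ultrafilter. Almost all members of a bounded family lie in one finite-dimensional subspace. So an infinite linearly independent sequence would not be bounded. ∎

## 5. Proof of Theorem 1.2.1

### 5.1. Plan

It remains to prove (ii)⇒(i). We may assume $S$ is affine. Put $F=f_*Z$.

We use Artin's criterion in the form [St, Tag 07Y1]. An étale sheaf over an excellent scheme is an algebraic space locally of finite type if it has the following properties:

(a) it commutes with filtered colimits of rings;

(b) it satisfies the Rim–Schlessinger condition;

(c) its tangent spaces are finite-dimensional;

(d) formal points over complete Noetherian local rings are uniquely effective;

(e) versality is open;

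(f) its diagonal is representable.

For our conventions we must also check that the diagonal is quasi-compact.

The sheaf property and (a) are clear.

Condition (b) holds in the following strong form. If $B_2\to B$ is surjective with nilpotent kernel and $B_1\to B$ is arbitrary, then
$$F(B_1\times_BB_2)=F(B_1)\times_{F(B)}F(B_2).\tag{5.1}$$
Indeed, algebraic spaces have this property, and flat base change preserves such fiber products of rings. Since $f$ is flat, (5.1) follows by descent from charts.

The tangent space at $s\in F(k)$ is $H^0(X_k,\mathcal Hom(s^*\Omega_{Z/X},\mathcal O))$. So (c) is Corollary 4.2.2. Condition (d) is Theorem 3.1.1. We prove (e) assuming (f), and then deduce (f).

### 5.2. Openness of versality

We follow the idea of combining infinitely many square-zero extensions, from the section on strong formal effectiveness in [St].

Let $B$ be an algebra over $S$, and let $\kappa_i$, $i\in I$, be fields over $B$. Let $B_i\to B$ be square-zero extensions with kernels $\kappa_i$. For $J\subset I$, let $B_J$ be the fiber product over $B$ of the $B_i$, $i\in J$. It is an extension of $B$ by $\kappa_J$.

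**Lemma 5.2.1.** *Let $s\in F(B)$, and let $s_i\in F(B_i)$ lift $s$. Then some element of $F(B_I)$ induces $s$ and all the $s_i$.*

*Proof.* Consider the subsets $J$ for which the assertion holds. They are closed under taking subsets and, by (5.1), under finite unions. So it suffices to show that every ultrafilter contains one of them.

Write the system (2.1) for $X_B\subset X_{B_I}$. By flatness, $\mathcal I(V)=\mathcal O(V_B)\otimes_B\kappa_I$. Replacing $\kappa_I$ by $\kappa_i$ gives the system for $B_i$. Replacing it by the ultraproduct $\kappa$ gives the system for $B_\infty=\varinjlim B_J$.

The system is solvable over each $\kappa_i$, hence over $\kappa$. The difference of the two pullbacks of a solution is a Čech cocycle with values in the coherent sheaf $\mathcal Hom(s^*\Omega_{Z/X},\mathcal O)$ on $X_\kappa$. Let $P$ be the corresponding torsor. Its sections are the lifts of $s$ to $B_\infty$. For almost all $i$, the sections of $P_i$ are the lifts of $s$ to $B_i$.

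By Proposition 4.2.1, almost all $s_i$ come from one element of $F(B_\infty)$. This element descends to some $B_J$ with $J$ in the ultrafilter. ∎

Now assume (f). Let $U=\operatorname{Spec}B$ be of finite type over $S$, and let $s:U\to F$ be versal at a finite type point $u$. Let $u_i$, $i\in I$, be all the finite type points where $s$ is not versal, and put $\kappa_i=\kappa(u_i)$.

For each $i$ we can choose the following data:

- a small extension $A'_i\to A_i$ of Artinian local rings with residue field $\kappa_i$;
- a map $\operatorname{Spec}A_i\to U$ centered at $u_i$;
- a lift $y_i\in F(A'_i)$ of the induced point which does not come from any extension $\operatorname{Spec}A'_i\to U$ of this map.

Put $B_i=B\times_{A_i}A'_i$. By (5.1), $s$ and $y_i$ define $s_i\in F(B_i)$. Lemma 5.2.1 gives an element of $F(B_I)$. By (a), it comes from a finite type subalgebra $B'\subset B_I$ surjecting onto $B$. Put $U'=\operatorname{Spec}B'$, a square-zero thickening of $U$.

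By versality, $U\times_FU'\to U'$ is smooth at $(u,u)$. So over an affine neighborhood of $u$ there is a retraction $U'\to U$ compatible with the maps to $F$. If $u_i$ lay in this neighborhood, the composition $\operatorname{Spec}A'_i\to U'\to U$ would contradict the choice of $y_i$. This proves (e).

### 5.3. The diagonal

Suppose first that $Z\to X$ is a monomorphism. Then $F$ is a subfunctor of $S$, so (f) is trivial and $F$ is an algebraic space. It is quasi-compact by Lemma 4.1.3: if $Z\to X$ is an isomorphism over all $\kappa_i$, it is one over $\kappa$.

For general $Z$, take two points of $F(T)$ with $T$ affine. By (a), we may assume $T$ has finite type over $S$. Their equalizer is the Weil restriction of the equalizer of the corresponding sections over $X_T$. By the case just treated, it is an algebraic space of finite type. So the diagonal of $F$ is representable and quasi-compact. ∎

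## 6. Proof of Theorem 1.2.3

### 6.1. Plan

We apply Lemma 4.1.3. So let the $\kappa_i$ be algebraically closed; then $\kappa$ is too. Changing notation, let $X$ be universally closed, anchored and of finite type over $\kappa$, and let $s_i\in Z_i(X_i)$. We must show that this family is bounded.

For $T\to X$ of finite type, we say that the family is *bounded on $T$* if its pullback to the $T_i$ is bounded. Two facts are immediate.

- The family is bounded on every $\kappa$-point $x$. To see this, lift its values to an affine étale cover of $Z_x$.
- Boundedness descends along faithfully flat morphisms of finite type, since the descent condition can be checked on fibers.

We show that boundedness spreads from dense subsets. We then use the point in Definition 1.2.2 to obtain it generically.

### 6.2. Spreading boundedness

**Lemma 6.2.1.** *If $T$ is normal and the family is bounded on a dense open $U\subset T$, then it is bounded on $T$.*

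*Proof.* Let $s\in Z(U)$ have fibers $s_i$. After shrinking $U$, the map $s:U\to Z_U$ is a closed embedding. Let $W$ be the normalization of the closure of its image in $Z_T$.

For almost all $i$, both $T_i$ and $W_i$ are normal and contain $U_i$ as a dense open substack. So $s_i$ lifts to a section $t_i:T_i\to W_i$. This is a birational monomorphism, hence an open embedding by Zariski's main theorem. It therefore lands in the étale locus of $W_i\to T_i$. For almost all $i$ this locus is the fiber of the étale locus $W'$ of $W\to T$.

Stratify $T$ so that $W'$ is finite étale over each stratum. The image of $t_i$ is a union of fibers of connected components of the preimages of the strata. There are finitely many such unions, so one union $W''\subset W'$ occurs for almost all $i$. It is open and maps isomorphically to $T$, because this is true of almost all its fibers. It defines the required section. ∎

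**Proposition 6.2.2.** *Let $T$ be universally closed over $\kappa$, and let $T'\to T$ be of finite type with dense image. If the family is bounded on $T'$, then it is bounded on $T$.*

*Proof.* By generic flatness, the family is bounded on a dense open substack of $T_{\rm red}$. By Lemma 6.2.1, it is bounded on the normalization $T^\nu$. So we may assume that $T'\to T$ is surjective. By Noetherian induction, we may also assume boundedness on every proper closed substack of $T$.

Suppose $T$ is not reduced. Choose a non-zero ideal of square zero. On the substack it defines, the family comes from a section $s$. The system (2.1) for $s$ is solvable in almost all fibers, hence solvable. Apply Proposition 4.2.1 to the torsor of extensions of $s$.

Suppose $T$ is reduced. Let $D\subset T$ be the closed substack defined by the conductor, and let $D'\subset T^\nu$ be its preimage. Then $\mathcal O_T=\mathcal O_{T^\nu}\times_{\mathcal O_{D'}}\mathcal O_D$, and likewise for almost all fibers. Such a finite pinching is a pushout in algebraic spaces [Ko, Theorem 38]. Applying this on charts gives
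$$Z(T)=Z(T^\nu)\times_{Z(D')}Z(D),$$
and likewise for almost all fibers. The family is bounded on $T^\nu$ and on $D$, hence on $T$. ∎

### 6.3. End of the proof

Let $X'$ be a reduced irreducible component of $X$, and let $x$ be as in Definition 1.2.2. By Proposition 6.2.2, it suffices to find a scheme of finite type dominating $X'$ on which the family is bounded.

**Step 1.** Choose an integral chart $V$ of $X'$, with function field $K$. Let $L_i$ be an algebraic closure of the function field of $V_i$, and let $L$ be the ultraproduct of the $L_i$. Then $L$ is algebraically closed and contains $K$. Let $\bar K$ be the algebraic closure of $K$ in $L$. Let $\xi\in X'(\bar K)$ be the point given by the generic point of $V$, and let $C\subset X'_{\bar K}$ be its reduced closure.

We claim that $x\in C$. Let $\mathcal C$ be the closure of the image of $V\to X'\times V$. For $y$ in a dense open subset of $V$, the fiber $\mathcal C_y$ is the closure of the image of $y$ [EGA, IV, 9.5.3]. By the choice of $x$, the closed set $\{y:(x,y)\in\mathcal C\}$ is dense in $V$. So it contains the generic point, which proves the claim.

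**Step 2.** Extend the $s_i$ to the fields $L_i$. The new family is bounded on the point $\xi_L$, which is dense in $C_L$. By Proposition 6.2.2 over $L$, it comes from a section $t\in Z(C_L)$.

Let $Q$ be a chart of $X$ with a $\kappa$-point $q$ over $x$, and let $Q^{(n)}$ be the $n$-th infinitesimal neighborhood of $q$. By Proposition 6.2.2, the original family comes on $Q^{(n)}$ from a section $t^{(n)}$ defined over $\kappa$. The sections $t$ and $t^{(n)}$ agree on $C_L\times_{X_L}Q_L^{(n)}$, because their fibers do.

Let $\gamma\in\operatorname{Aut}(L/\bar K)$. Then $t$ and $\gamma t$ agree on all infinitesimal neighborhoods of $q$ in the chart $C_L\times_{X_L}Q_L$. By 0.5.2, they agree on a non-empty open substack of $C_L$, hence at $\xi_L$. So the value $z=t(\xi_L)$ is fixed by every $\gamma$. It is therefore defined over $\bar K$, and hence over a finite extension $K'\subset\bar K$ of $K$.

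**Step 3.** Choose an integral affine $V'$, quasi-finite over $V$ and with function field $K'$, such that $z$ extends to a section $V'\to Z_{V'}$ which is a closed embedding.

For almost all $i$, the scheme $V'_i$ is integral. The point $\operatorname{Spec}L\to V'$ gives an $L_i$-point of $V'_i$ lying over the generic point of $V_i$, so this point is generic. The sections $z_i$ and $s_i$ agree there. Their equalizer is closed, so they agree on all of $V'_i$. Thus the family is bounded on $V'$, which dominates $X'$. ∎
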